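# On the chiral Lagrangian coefficients at the exact ladder saddle point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations of the chiral Lagrangian coefficients (CLC) from the large-$N_c$ effective action of QCD have relied on an ansatz for the quark self-energy in external fields. We remove this ansatz in the ladder approximation. We first solve the saddle-point equation through $O(p^4)$, keeping the interaction terms, for a general gluon-exchange kernel. We then reduce the CLC to radial formulae for the kernel that generates the usual improved ladder gap equation. The resulting $L_5$ and $L_8$ do not depend on the normalization of the scalar density. With the customary angular approximation, $L_1$, $L_2$, $L_9$ and $L_{10}$ are enclosed between explicit integrals of the self-energy, and their signs are proved for a whole class of running couplings.

## I. INTRODUCTION

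Chiral symmetry fixes the form of the chiral Lagrangian (CL) but leaves its coefficients (CLC) free [1]. In Ref. [2] the CL was related to an effective action of QCD for bilocal fields. At large $N_c$ the CLC are determined by the saddle point of this action in the presence of external sources.

Wang, Kuang, Yang and Lu [3] estimated the $O(p^4)$ CLC from it. Besides taking the ladder approximation, they dropped the interaction terms of the action. They also replaced the source-dependent self-energy $\Pi$ by $\Sigma(P^2)$, with $P$ the covariant momentum, and found the observed signs numerically for three models of $\alpha_s$. Jiang et al. extended the calculation to $O(p^6)$ and showed that a subtraction made in [3] should be omitted [4]. They later added the ladder interaction term, still evaluated on the same ansatz [5].

Quark-loop formulae without exchange of heavier mesons were also given in [6,7], and the complete calculation is known for contact interactions [8]. For nonlocal ladders, Llanes-Estrada and Bicudo reduced the two $\pi\pi$ coefficients to integral equations [9]. There are also numerical ladder results for $L_{10}$ and the pion charge radius [10].

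In this letter we solve the saddle-point equation with all sources present. We keep the large-$N_c$ limit and the ladder approximation, and work order by order in momenta. The Euclidean action is

$$
\frac{S_{\rm eff}}{N_c}=-{\rm Tr}\ln(D+\Pi)+{\rm Tr}\,\Pi\Phi-\tfrac12{\rm Tr}\,\Phi\,\mathsf K\Phi ,\tag{1}
$$

$$
D=i\gamma_\mu(P_\mu+\gamma_5a_\mu)+m,\qquad(\mathsf K\Phi)(y,y')=G_{\mu\nu}(y-y')\gamma_\mu\Phi(y,y')\gamma_\nu .
$$

Here $P_\mu=-i\partial_\mu-v_\mu$ and $m=s+i\gamma_5p$, and all sources are rotated by $\Omega=U^{1/2}$. We write $[P_\mu,P_\nu]=iV_{\mu\nu}$ and $d_\mu=i[P_\mu,\cdot\,]$. The gluon propagator is smoothly cut off at an arbitrarily high scale, which preserves local chiral symmetry. The saddle-point equations are $\Phi=(D+\Pi)^{-1}$ and $\Pi=\mathsf K\Phi$.

With the proper-time regulator, the real part of (1) is invariant under local chiral rotations. The Jacobian therefore supplies only the Wess–Zumino term, and nothing is subtracted, in agreement with [4]. The constraint that defines $U$ in [2] is a choice of variables and does not change the stationary value of (1). We compute this value directly, choosing $U$ to solve the $O(p^2)$ equation of motion. Its $O(p^4)$ part is then the integral of

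$$
\mathcal L_4={\rm tr}_f\big[K_1(d\cdot a)^2+K_2f_{\mu\nu}^2-K_3(a^2)^2-K_4a_\mu a_\nu a_\mu a_\nu+K_{13}V_{\mu\nu}^2\big]-K_{14}W+\cdots,
$$

where $f_{\mu\nu}=d_\mu a_\nu-d_\nu a_\mu$, $W=i\,{\rm tr}_fV_{\mu\nu}a_\mu a_\nu$, and the dots contain $s$ or $p$. The standard matching [1,2] gives

$$
\begin{aligned}
16L_2&=K_4+2K_{13}-K_{14},&16(L_3+3L_2)&=K_3+K_4,\\
8L_9&=4K_{13}-K_{14},&2L_{10}&=K_2-K_{13}.
\end{aligned}\tag{2}
$$

After use of the equation of motion $d\cdot a=B_0p$, the coefficient of $sa^2$ is $16B_0L_5$. The coefficient of $p^2$ minus that of $s^2$ is $16B_0^2L_8$. Only single flavor traces occur, so $L_1=L_2/2$ and $L_4=L_6=L_7=0$. The last equality refers to the nonet theory. The octet $L_7$ involves the $\eta'$ mass, which the ladder does not generate.

The regulator acts only at momenta where $\Pi$ is negligible. It thus adds a $\Pi$-independent number to each $K_i$ shown above. We fix these numbers from the known loop of a quark with constant mass [11]. With $\mathcal N=N_c/16\pi^2$, that loop gives

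$$
(L_2,L_3,L_9,L_{10},K_1)=\mathcal N\left(\tfrac1{12},-\tfrac16,\tfrac13,-\tfrac16,-\tfrac23\right).\tag{3}
$$

We first solve the saddle-point equations for general $G_{\mu\nu}$. The tool is the covariant Wigner transform [12], which corresponds to the straight-line gauging used in [6]. To a symbol $f(k)O(y)$ with $f(k)=\int d^4z\,\tilde f(z)e^{izk}$ we assign the operator

$$
\int d^4z\,\tilde f(z)\,e^{izP/2}\,O\,e^{izP/2}.\tag{4}
$$

The factor $e^{izP}$ translates along a straight Wilson line. In the trace of two such operators the lines cancel, so the trace is the ordinary integral of the product of the symbols. Moreover, $\mathsf K$ acts on symbols as a convolution in $k$ at fixed $y$. Hence *in terms of symbols, the last two terms of (1) contain neither $v_\mu$ nor space-time derivatives.* Operator products become

$$
fg+\tfrac i2(d_\mu f\,\partial_\mu g-\partial_\mu f\,d_\mu g)+\tfrac i2V_{\mu\nu}\,\partial_\mu f\,\partial_\nu g+\cdots,\tag{5}
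$$

where from now on $\partial_\mu=\partial/\partial k_\mu$.

Expand the symbol of $\Pi$ by chiral order as $\Pi_0+\Pi_1+\Pi_2+\cdots$. Let $S=(i\gamma\cdot k+\Pi_0)^{-1}$ and $\Gamma_\mu=\partial_\mu S^{-1}$. Denote the first- and second-order parts of $D+\Pi$ by $A=A_\mu(k)a_\mu$ and $Y=m+\Pi_2$. Inverting $D+\Pi$ with (5) gives $\Phi=S-SAS+(Q-SYS)+\cdots$, where

$$
Q=SASAS+S_V+\tfrac i2(\partial_\mu S\,d_\mu A\,S-S\,d_\mu A\,\partial_\mu S),\qquad S_V=\tfrac i2V_{\mu\nu}S\Gamma_\mu S\Gamma_\nu S .
$$

The saddle-point equations become

$$
\Pi_0=\mathsf KS,\qquad A_\mu=i\gamma_\mu\gamma_5-\mathsf K(SA_\mu S),\qquad Y=m+\mathsf K(Q-SYS).\tag{6}
$$

The last two are linear equations at zero total momentum. We assume that their only homogeneous solution is the Goldstone mode, so that there is no other massless meson. This is proved below for the kernel used in the explicit calculation. The solvability condition for $Y$ is the equation of motion of $U$.

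By stationarity, $\Pi_3$ and $\Pi_4$ do not enter the action at $O(p^4)$. The interaction terms evaluated on $\Pi_0+\Pi_1$ stop at $O(p^2)$. The remaining contributions are of three kinds.

(i) The terms containing $m$ or $\Pi_2$ are $-QY+\frac12(SY)^2+\frac12\Pi_2\mathsf K^{-1}\Pi_2$ under the trace. By (6) they equal $-\frac12Q(m+Y)+\frac12SmSY$.

(ii) The determinant gives $\frac14(SA)^4$ and a term quadratic in $A$. Odd powers of $A$ require an $\epsilon$ tensor and belong to the anomalous sector. In the quadratic term, represent the four factors of $SASA$ by (4), with $z_1+\dots+z_4=0$. On one side of the loop the two fields $a$ are separated by

$$
e^{iz_4P/2}e^{iz_1P}e^{iz_2P/2}=e^{izP}\Big[1-\tfrac i8V_{\alpha\beta}(2z_{4\alpha}z_{1\beta}+z_{4\alpha}z_{2\beta}+2z_{1\alpha}z_{2\beta})+\cdots\Big],
$$

with $z=z_1+(z_2+z_4)/2$. The other side has the same form with $-z$. The factors $e^{\pm izP}$ produce $e^{z\cdot d}a$, which gives the ordinary two-point function with symmetrized covariant derivatives. The two sides contribute equally to the term linear in $V$.

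(iii) For the $V^2$ term, take a plane wave $v_1$ with momentum $q$ along the 2-axis. In the ordinary momentum representation, the operator with symbol $S^{-1}$ has the vertex $-v_1[\Gamma_1+O(q^2)]$. Its part quadratic in $v$ drops out of (1) by the gap equation. Differentiating the gap equation shows that $\Gamma_1$ solves the linearized equation at $q=0$, so the $O(q^2)$ part of the vertex drops out too. Only the $q$ dependence of the two propagators remains.

Let $\int_k=\int d^4k/(2\pi)^4$. The coefficient of $q_\alpha q_\beta$ in these two-point functions is

$$
b_{\alpha\beta}[A,A']=\tfrac18\int_k{\rm tr}_D\big(\partial_\alpha\partial_\beta S\,ASA'-\partial_{(\alpha}S\,A\,\partial_{\beta)}S\,A'\big).
$$

Adding the three contributions, we obtain

$$
\begin{aligned}
\frac{\mathcal L_4}{N_c}={}&b_{\alpha\beta}[A_\mu,A_\nu]\,{\rm tr}_f(d_\alpha a_\mu d_\beta a_\nu)+\tfrac12b_{22}[\Gamma_1,\Gamma_1]\,{\rm tr}_fV_{\mu\nu}^2\\
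&+\int_k{\rm tr}\Big\{\tfrac14(SA)^4+S_VASA-\tfrac12Q(m+Y)+\tfrac12SmSY\\
&\quad+\tfrac i8V_{\alpha\beta}\big(2\partial_\beta S\,AS\,\partial_\alpha A+S\,\partial_\beta A\,S\,\partial_\alpha A+2\partial_\alpha S\,\partial_\beta A\,SA\big)\Big\}.
\end{aligned}\tag{7}
$$

*Equations (6) and (7) give the complete normal $O(p^4)$ CL of the ladder theory, including wave-function renormalization and every Dirac channel, with no ansatz for $\Pi$.* This is our first result.

Next we evaluate (7) in the channel retained in [3–5], where $\Pi$ flips chirality. The chirally invariant projection of $\mathsf K$ on this channel is

$$
\mathsf K\Phi=\tfrac14G\,({\rm tr}_D\Phi-\gamma_5{\rm tr}_D\gamma_5\Phi),\qquad G(q)=\frac{6\pi N_c\,\alpha_s(q)}{q^2}.\tag{8}
$$

Then $\Pi_0=\Sigma(x)$ with $x=k^2$. We use the notation

$$
X=\frac1{x+\Sigma^2},\quad\phi=\Sigma X,\quad u=\Sigma^2X,\quad w=1-u,\quad h=-\frac{x\Sigma'}{\Sigma},
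$$

together with $\langle f\rangle=\int_0^\infty f\,dx/x$, $(f,g)=\int_kfg$ and $\dot f=xf'$. The equation $\Sigma=G\phi$, with $G$ acting by convolution, is the gap equation of [3]. We take a smooth positive solution which, with its dotted derivatives, falls faster than $x^{-\delta}$ for some $\delta>1/2$.

The traces of $S\gamma_\mu\gamma_5S$ with $1$ and with $\gamma_5$ vanish. Hence $A_\mu=i\gamma_\mu\gamma_5$, and the last line of (7) is absent. The Pagels–Stokar formula [13] is therefore exact for (8):

$$
F_0^2=N_c(\Sigma,j_P),\qquad F_0^2B_0=4N_c(1,\phi),\qquad j_P=2\Sigma X^2(2+h).
$$

We begin with contributions (ii) and (iii), in units of $\mathcal N$. The sign $\simeq$ means equality up to a $\Sigma$-independent number. Angular averaging, with the total derivative $(x^2X^2)'$ removed, gives

$$
N_cb_{\alpha\beta}[A_\mu,A_\nu]\simeq(I_X-I_\phi)\delta_{\alpha\beta}\delta_{\mu\nu}-\tfrac13I_X(\delta_{\alpha\beta}\delta_{\mu\nu}+\delta_{\alpha\mu}\delta_{\beta\nu}+\delta_{\alpha\nu}\delta_{\beta\mu}),
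$$

$$
I_X=\langle x^4X'^2\rangle=\langle w^2(w-2hu)^2\rangle,\qquad I_\phi=\langle x^3\phi'^2\rangle=\langle uw[w+h(w-u)]^2\rangle .
$$

Under the space-time integral, $[d_\mu,d_\nu]=-i[V_{\mu\nu},\cdot\,]$ implies

$$
{\rm tr}_f\,d_\mu a_\nu d_\nu a_\mu={\rm tr}_f(d\cdot a)^2+2W={\rm tr}_f\big[(d_\mu a_\nu)^2-\tfrac12f_{\mu\nu}^2\big].\tag{9}
$$

With $\hat V=V_{\mu\nu}\gamma_\mu\gamma_\nu$ we have

$$
S_V=-\tfrac14X^2\{\gamma\cdot k,\hat V\}-\tfrac i2X^2\big(\Sigma\hat V-4\Sigma'V_{\mu\nu}\gamma_\mu k_\nu\,\gamma\cdot k\big),
$$

so ${\rm tr}\,S_VASA$ averages to $X^3(4\Sigma^2-4x\Sigma\Sigma'-2x)W$. The quartic terms follow from

$$
\tfrac14{\rm tr}_D(SA_1SA_2)^2=-X^4(\Sigma^4-2x\Sigma^2+x^2-8k_1^2k_2^2)
$$

and from the determinant for constant commuting $a$,

$$
\det(S^{-1}+A)=X^{-2}+2a^2(x-\Sigma^2)-4(k\cdot a)^2+a^4 .
$$

Altogether,

$$
\begin{aligned}
&K_1\simeq-I_\phi,\qquad K_2\simeq\tfrac13I_X-\tfrac12I_\phi,\qquad K_3+K_4\simeq\langle uw^2(4-5u)\rangle,\\
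&K_4\simeq\langle w^2(u^2-2uw+\tfrac23w^2)\rangle,\qquad K_{14}\simeq2I_\phi-\tfrac23I_X-\langle w^2[4u(1+h)-2w]\rangle .
\end{aligned}\tag{10}
$$

For $K_{13}$ we use a constant abelian field $V_{12}=\omega$, which also exposes the difference from the old ansatz. The operator $(\gamma\cdot P)^2$ has levels $x=k_\parallel^2+2n\omega$ with density $\omega/2\pi$. On the two spin states $P^2=x\pm\omega$, and only the upper sign occurs for $n=0$. Put $\Sigma_\pm=\Sigma(x\pm\omega)$. The determinant of $i\gamma\cdot P+\Sigma(P^2)$ on a level is $x+\Sigma_+^2$ for $n=0$, and

$$
(x+\Sigma_+\Sigma_-)^2+k_\parallel^2(\Sigma_+-\Sigma_-)^2
$$

for $n\ge1$. The Euler–Maclaurin formula then gives

$$
\begin{aligned}
K_{13}^{\rm old}&\simeq\int_0^\infty dx\,\big[\tfrac13(1+2\Sigma\Sigma')X-2\Sigma\Sigma'X-xX\Sigma\Sigma''+x\Sigma^2\Sigma'^2X^2\big]\\
&=\langle\tfrac13w+\tfrac13hu+h(1+h)uw\rangle .
\end{aligned}
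$$

By Mehler's formula, $e^{-\tau P^2}$ has the symbol ${\rm sech}(\tau\omega)\exp[-\tau k_\parallel^2-k_\perp^2\tanh(\tau\omega)/\omega]$. To order $\omega^2$, the operator with symbol $\Sigma$ is therefore $\Sigma(P^2)+\omega^2(\Sigma''/2+k_\perp^2\Sigma'''/3)$. It follows that $K_{13}=K_{13}^{\rm old}-E$, with

$$
E=\int_0^\infty dx\,x\phi\,(\Sigma''+\tfrac13x\Sigma''')=\tfrac13\langle hu-\dot\phi\ddot\Sigma\rangle .
$$

Now $\dot\phi\ddot\Sigma=-u[w+h(w-u)](h^2-\dot h)$ and $\dot u=-uw(1+2h)$. Integrating $\dot h$ by parts gives

$$
E=\langle\tfrac13hu^2(1+2w)+h^2uw(2u-\tfrac12)\rangle-C,\qquad C=\tfrac13\langle h^3u^2(4u-3)\rangle .\tag{11}
$$

The two orderings first differ at $O(p^4)$, so (10) is common to both. *The term $E$ in the earlier results is an effect of operator ordering, and the interaction terms of (1) cancel it.*

In the combinations $16L_2$, $8L_9$ and $-2L_{10}$, the $h$-independent parts of the integrands are respectively

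$$
\tfrac13u^2w(2+19w),\qquad\tfrac13uw(4+16w-8w^2),\qquad\tfrac16uw(2+2w+5w^2).
$$

The formula for $\dot u$ gives $\langle uwf(u)\rangle=\int_0^1f\,du-2\langle huwf\rangle$. Using this identity and fixing the constants by (3), we find that the loop parts of $16L_2$, $16(L_3+3L_2)$, $8L_9$ and $-2L_{10}$ are $\mathcal N$ times

$$
\begin{aligned}
Z_2&=\tfrac43+\langle-2hu^2w^2+h^2uw(1-4u+\tfrac{32}3uw)\rangle+2C,\\
Z_3&=\tfrac43-2\langle huw^2(4-5u)\rangle,\\
Z_9&=\tfrac83+\langle-\tfrac{16}3huw^3+h^2uw(4-8u+\tfrac{32}3uw)\rangle+4C,\\
Z_{10}&=\tfrac13+\langle\tfrac13huw^2(2-5u)+h^2uw^2(2-\tfrac{10}3u)\rangle+C .
\end{aligned}\tag{12}
$$

Likewise the loop part of $K_1$ is $-\mathcal N(\frac13+I_\phi)$, since $I_\phi=\frac13$ for a constant mass.

We turn to contribution (i). Write $Y=\sigma+i\gamma_5\pi$, $t_{\mu\nu}=k_\mu k_\nu/x-\delta_{\mu\nu}/4$ and $j_S=4\Sigma X^2(2-3u)$. The required traces are

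$$
\begin{aligned}
J_S&\equiv-{\rm tr}_DQ=j_Sa^2-16w\Sigma X^2\,t_{\mu\nu}a_\mu a_\nu,\\
J_P&\equiv-{\rm tr}_D\,i\gamma_5Q=j_P\,d\cdot a+8h\Sigma X^2\,t_{\mu\nu}d_\mu a_\nu .
\end{aligned}
$$

Equation (6) becomes

$$
\sigma=s+G\big[(X-2\phi^2)\sigma-\tfrac14J_S\big],\qquad\pi=p+G\big[X\pi-\tfrac14J_P\big].\tag{13}
$$

Only the $O(4)$ partial waves $\ell=0$ and $\ell=2$ occur. Pairing the second equation with $\phi$ gives $d\cdot a=B_0p$, as expected.

To prove solvability, let $\alpha_s$ be positive, bounded and nonincreasing. The Fourier transform of $G$ is a positive multiple of $z^{-2}\int dq\,[-\alpha_s'(q)][1-J_0(qz)]$, so $G$ is a positive operator. The operator $T=X^{1/2}GX^{1/2}$ is compact and has a strictly positive kernel. It has the positive eigenfunction $X^{1/2}\Sigma$ with eigenvalue 1. By the Perron–Frobenius theorem, this eigenvalue is the largest and is simple. The norm $\kappa$ of $T$ on the $\ell=2$ wave is therefore less than 1.

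It follows that $1-G^{1/2}XG^{1/2}$ is nonnegative, with the Goldstone mode as its only null vector. Adding $2G^{1/2}\phi^2G^{1/2}$ makes it invertible. Thus $\mathcal G_S=[1-G(X-2\phi^2)]^{-1}G$ exists and is positive. On the $\ell=2$ wave so is $\mathcal G_P=(1-GX)^{-1}G$. Since $X^{1/2}\mathcal G_PX^{1/2}=T/(1-T)$,

$$
0\le\mathcal G_S^{(2)}\le\mathcal G_P^{(2)}\le\frac{\kappa}{1-\kappa}\,X^{-1}.\tag{14}
$$

Define the nonnegative numbers

$$
R_0=\tfrac18N_c(j_S,\mathcal G_Sj_S),\quad R_+=N_c(w\Sigma X^2,\mathcal G_S^{(2)}w\Sigma X^2),\quad R_-=N_c(h\Sigma X^2,\mathcal G_P^{(2)}h\Sigma X^2).
$$

Each source $J$ contributes $-\frac18N_c{\rm tr}_f(J,\mathcal GJ)$ to $\mathcal L_4$. For a symmetric traceless tensor $O$, the angular average of $(t_{\mu\nu}O_{\mu\nu})^2$ is $O_{\mu\nu}^2/12$. With (9), this gives

$$
\delta K_3=R_0+\tfrac23R_+,\quad\delta K_4=\tfrac43R_+,\quad\delta K_1=-\tfrac12R_-,\quad\delta K_2=-\tfrac16R_-,\quad\delta K_{14}=\tfrac43R_- .
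$$

The remaining $\ell=0$ parts of (13) are $\sigma=B_0s\,\eta$ and $\pi=B_0p\,\zeta$, where

$$
\eta=B_0^{-1}+G[(X-2\phi^2)\eta],\qquad\zeta=B_0^{-1}+G[X\zeta-\tfrac14j_P].\tag{15}
$$

By (i), the resulting coefficients of $sa^2$, $s^2$ and $p^2$ are $N_c$ times

$$
B_0(\eta,j_S),\qquad-2B_0\big(1,(X-2\phi^2)\eta\big),\qquad\tfrac12B_0^2(\zeta,j_P)-2B_0(1,X\zeta-\tfrac14j_P).
$$

The last two share a divergent contact term. Their difference is finite, because the symmetry of $G$ applied to (15) gives

$$
B_0^{-1}\big(1,(X-2\phi^2)\eta-X\zeta+\tfrac14j_P\big)=\tfrac14(\eta,j_P)-2(\eta,\phi^2\zeta).
$$

Collecting all terms, *the exact CLC for the kernel (8) are*

$$
\begin{aligned}
32L_1=16L_2&=\mathcal NZ_2+\tfrac43(R_+-R_-),\\
16(L_3+3L_2)&=\mathcal NZ_3+R_0+2R_+,\\
16L_5&=N_c(\eta,j_S),\\
16L_8&=-\mathcal N(\tfrac13+I_\phi)-\tfrac12R_-+N_c\big[\tfrac12(\eta+\zeta,j_P)-4(\eta,\phi^2\zeta)\big],\\
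8L_9&=\mathcal NZ_9-\tfrac43R_-,\\
-2L_{10}&=\mathcal NZ_{10}+\tfrac16R_- .
\end{aligned}\tag{16}
$$

This is our second result. Pairing the equation for $\eta$ with $\phi$ gives $8N_c(\eta,\Sigma\phi^2)=F_0^2$. Consequently $L_8$ is unchanged by the freedom $\zeta\to\zeta+{\rm const}\times\Sigma$, as it must be.

The functions $\eta$ and $\zeta$ are dressed vertices divided by $B_0$, so a multiplicative renormalization of the scalar density cancels in them. The formulae of [3] correspond to keeping only the first terms in (15). That is why their $L_5$ and $L_8$ depend on how $B_0$ is renormalized.

The same algebra explains four of the signs found numerically in [3]. With the old ansatz and the cutoff removed, the $R$'s are absent and $(Z_2,Z_9,Z_{10})$ increases by $(2E,4E,E)$. Equations (11) and (12) then give

$$
\begin{aligned}
16L_2^{\rm old}/\mathcal N&=\tfrac43+\langle\tfrac23hu^3(1+3w)+\tfrac{32}3h^2u^2w^2\rangle,\\
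-16L_3^{\rm old}/\mathcal N&=\tfrac83+\langle2hu[u^2(1+3w)+w^2(4-5u)]+32h^2u^2w^2\rangle,\\
-2L_{10}^{\rm old}/\mathcal N&=\tfrac13+\langle\tfrac13hu(1+w-5uw^2)+h^2uw(\tfrac32-\tfrac{10}3uw)\rangle .
\end{aligned}
$$

Every integrand is nonnegative for $h\ge0$. Indeed $uw\le1/4$ and $uw^2\le4/27$, while $4-5u\ge-1$ is negative only where $u>w$. So *for every nonincreasing $\Sigma$, the old ansatz gives $L_1,L_2>0$ and $L_3,L_{10}<0$, even after the values (3) are subtracted.*

The last step is to bound the exact coefficients. Equation (14) gives

$$
0\le R_+\le\frac{\kappa\,\mathcal N}{1-\kappa}\langle uw^4\rangle,\qquad0\le R_-\le\frac{\kappa\,\mathcal N}{1-\kappa}\langle h^2uw^2\rangle .\tag{17}
$$

Thus $L_1$, $L_2$, $L_9$ and $L_{10}$ lie in intervals determined by $\Sigma$ and the single number $\kappa$. We now show that their signs follow from

$$
0\le h\le3,\qquad hu\le2w,\qquad\kappa\le\tfrac13 .\tag{18}
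$$

Use $u$ as the integration variable, with $dx/x=|du|/[uw(1+2h)]$. By (18), $hu(4u-3)/3w\ge-\chi$, where

$$
\chi=3u-u^2\ \ (u\le0.4),\qquad\chi=2-\tfrac83u\ \ (0.4<u\le0.75),\qquad\chi=0\ \ (u>0.75).
$$

Drop the positive exchange terms in (16) and bound the negative ones by (17). Each quantity in the following list is then at least its constant in (12) plus $\int_0^1du\,(hf_1+h^2f_2)/(1+2h)$.

| Quantity | $f_1$ | $f_2$ | Lower bounds on $f_2$ |
|---|---|---|---|
| $16L_2/\mathcal N$ | $-2uw$ | $(1+22u-32u^2)/3-2\chi$ | $0,\ -0.52,\ -0.31,\ -3$ |
| $8L_9/\mathcal N$ | $-16w^2/3$ | $(10+10u-32u^2)/3-4\chi$ | $0,\ -1.2,\ -0.78,\ -4$ |
| $-2L_{10}/\mathcal N$ | $w(2-5u)/3$ | $(6-16u+10u^2)/3-\chi$ | $0,\ -0.64,\ -0.54,\ -0.14$ |

The last column refers to the four intervals with endpoints $0,\,0.28,\,0.4,\,0.75,\,1$, on each of which $f_2$ is quadratic. We have $h/(1+2h)\le3/7$, and the negative parts of $f_1$ integrate to $1/3$, $16/9$ and $3/50$. Also $h^2/(1+2h)\le\frac37\min(3,2w/u)$. The integrals of this bound over the last three intervals are below $0.155$, $0.24$ and $0.033$. Summing these terms, *condition (18) implies*

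$$
32L_1=16L_2>0.93\,\mathcal N,\qquad8L_9>1.39\,\mathcal N,\qquad-2L_{10}>0.07\,\mathcal N.\tag{19}
$$

To verify (18), we evaluate the radial kernels with the angular approximation used in [3], in which the argument of $\alpha_s$ is the larger of the two momenta. This approximation has not been used up to now. The Gegenbauer expansion gives

$$
G^{(\ell)}(x,x')\propto\frac{\alpha_s(x_>)}{(\ell+1)\,x_>}\Big(\frac{x_<}{x_>}\Big)^{\ell/2}.
$$

The $\ell=2$ kernel is $xx'$ times a positive decreasing function of $x_>$, so it is still a positive operator. It is pointwise at most $G^{(0)}/3$. The Schur test with the function $X^{1/2}\Sigma$ then gives $\kappa\le1/3$, whatever the strength of the coupling.

With $c=3N_c/8\pi$ and $\mu(x)=\int_0^xy\phi\,dy$, the gap equation reads

$$
\Sigma=c\Big[\frac{\alpha_s\mu}x+\int_x^\infty\alpha_s\phi\,dy\Big],\qquad\text{so that}\qquad h\Sigma=c(\alpha_s-\dot\alpha_s)\frac\mu x .
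$$

Since $\Sigma\ge c\alpha_s\mu/x$, we get $0\le h\le1-\dot\alpha_s/\alpha_s$. Since $\phi\le1/\Sigma$ and $\Sigma$ decreases, $\mu\le x^2/2\Sigma$. Therefore $hu\le\frac12c(\alpha_s-\dot\alpha_s)w$. Hence, *in the angular approximation, (19) holds for every running coupling with*

$$
0\le-\dot\alpha_s\le2\alpha_s,\qquad\alpha_s-\dot\alpha_s\le\frac{32\pi}{3N_c}.
$$

This is our third result. The class contains Model A of [3], taken from [14]. For $N_c=N_f=3$ that model has $\max(-\dot\alpha_s/\alpha_s)=2$ and $\max(\alpha_s-\dot\alpha_s)=31.2\pi/9$. The other two models of [3] are not covered by this criterion.

To show the size of the corrections, consider the family $h=gw$. It is given parametrically by

$$
\Sigma=\Sigma(0)\Big[\frac u{1+2gw}\Big]^{g/(1+2g)},\qquad x=\frac{\Sigma^2w}u,
$$

and falls as $x^{-g}$. Each member solves the angle-averaged gap equation with the coupling defined by $c(\alpha_s/x)'=\Sigma'/\mu$. Here $\alpha_s/x$ is positive and decreasing, so (17) applies with $\kappa\le1/3$. All integrals in (11), (12) and (17) reduce to the moments $m_n=\langle uw^{n+1}\rangle$, which obey

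$$
m_0=\frac{\ln(1+2g)}{2g},\qquad m_n=\frac{1/n-m_{n-1}}{2g}.
$$

TABLE I lists the resulting values. They illustrate the formulae and are not a fit. For $g=2$ the old ansatz overshoots both $L_9$ and $|L_{10}|$ by about four standard deviations. The intervals obtained from (16) lie within 1.5 standard deviations of the data, with no cutoff.

In conclusion, we have solved the large-$N_c$ ladder saddle point through $O(p^4)$. *Neither dynamical perturbation theory nor an ansatz for the source dependence of the self-energy is needed.* For the kernel (8) the CLC take the form (16), and four of them have the observed signs throughout a class of couplings. Values of $L_3$, $L_5$ and $L_8$ require solving the $\ell=0$ equations for a chosen coupling, which we have not done. The other Dirac channels are contained in (7), but we have not extended the bounds (17) and (19) to them.

**TABLE I.** CLC in units of $10^{-3}$ for $h=gw$ and $N_c=3$, with $L_1=L_2/2$. "Ansatz" is the approach of [3] with no cutoff and no subtraction. "Saddle point" is the interval given by (16) and (17) with $\kappa\le1/3$. The data are those of [1] as quoted in [3].

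| $g$ | Method | $L_2$ | $L_9$ | $L_{10}$ |
|---|---|---|---|---|
| 1 | Ansatz | 2.16 | 7.88 | −6.26 |
| 1 | Saddle point | [1.62, 1.79] | [5.89, 6.06] | [−4.51, −4.42] |
| 3/2 | Ansatz | 2.47 | 9.06 | −7.66 |
| 3/2 | Saddle point | [1.67, 1.88] | [6.15, 6.43] | [−5.17, −5.02] |
| 2 | Ansatz | 2.78 | 10.27 | −9.02 |
| 2 | Saddle point | [1.70, 1.96] | [6.38, 6.78] | [−5.72, −5.52] |
| | Experiment | 1.7 ± 0.7 | 7.4 ± 0.7 | −6.0 ± 0.7 |

---

[1] S. Weinberg, Physica A 96, 327 (1979); J. Gasser and H. Leutwyler, Nucl. Phys. B 250, 465 (1985).

[2] Q. Wang, Y.-P. Kuang, X.-L. Wang and M. Xiao, Phys. Rev. D 61, 054011 (2000).

[3] Q. Wang, Y.-P. Kuang, H. Yang and Q. Lu, *On QCD predictions for the chiral Lagrangian coefficients*, TUHEP-TH-02134 (2002); H. Yang, Q. Wang, Y.-P. Kuang and Q. Lu, hep-ph/0203040.

[4] S.-Z. Jiang, Y. Zhang, C. Li and Q. Wang, arXiv:0907.5229.

[5] S.-Z. Jiang, Z.-L. Wei, Q.-S. Chen and Q. Wang, arXiv:1502.05087.

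[6] B. Holdom, J. Terning and K. Verbeek, Phys. Lett. B 245, 612 (1990); J. Terning, Phys. Rev. D 44, 887 (1991).

[7] C. D. Roberts, R. T. Cahill and J. Praschifka, Ann. Phys. 188, 20 (1988); M. R. Frank and T. Meissner, nucl-th/9511016.

[8] J. Bijnens, C. Bruno and E. de Rafael, Nucl. Phys. B 390, 501 (1993).

[9] F. J. Llanes-Estrada and P. de A. Bicudo, hep-ph/0306146.

[10] M. Harada and Y. Yoshida, Phys. Rev. D 50, 6902 (1994); P. Maris and P. C. Tandy, Phys. Rev. C 61, 045202 (2000).

[11] D. Espriu, E. de Rafael and J. Taron, Nucl. Phys. B 345, 22 (1990).

[12] H.-T. Elze, M. Gyulassy and D. Vasak, Nucl. Phys. B 276, 706 (1986).

[13] H. Pagels and S. Stokar, Phys. Rev. D 20, 2947 (1979).

[14] K.-I. Aoki, M. Bando, T. Kugo, M. G. Mitchard and H. Nakatani, Prog. Theor. Phys. 84, 683 (1990).
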